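# Barrier-free plaquette flips and a proven topological gap in a superconducting circuit with combinatorial gauge symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a circuit of Josephson junctions and capacitors with exact combinatorial gauge symmetry, and prove that it has $\mathbb Z_N$ toric code order for any $N\ge2$. In the array of Chamon, Green and Kerman, zero-point motion obstructs a plaquette flip, and the gap was estimated to fall as $\exp[-K(JC)^{1/4}]$. We remove this obstruction by making the flip part of a larger cyclic symmetry. In a parameter range that reaches arbitrarily large $JC$, the gap equals $(2e/N)^2/C$, the Coulomb energy of two fractional charges, to any prescribed relative accuracy. The dependence $1/C$ is the best possible. The proof treats the full circuit Hamiltonian, including junction capacitances and all charge states, and is uniform in the size of the array.

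## I. Introduction

Josephson circuits allow many-body Hamiltonians to be assembled element by element. A long-standing target is a static circuit with the topological order of the toric code [1]. The protection that such a circuit offers is set by its energy gap.

The main difficulty is a competition between the two terms of the code. The star term is enforced by making Josephson energies $J$ large compared with charging energies $1/C$. The plaquette term then requires tunneling, with an exponent proportional to $(JC)^{1/2}$ in rhombus arrays [2]. Chamon, Green and Kerman [3] used combinatorial gauge symmetry [4] to design an array without a classical barrier. The zero-point energy of the transverse modes still varies along the flip path, and their WKB estimate gives

$$\lambda_{\rm flip}\sim J\,(JC)^{-k}e^{-K(JC)^{1/4}},\tag{1}$$

where $C$ is the effective capacitance for the flip.

The construction has since been extended to $\mathbb Z_3$ [5] and to all finite Abelian groups [6], and a single $\mathbb Z_3$ vertex has been measured [7]. Spin versions have been studied numerically [8], and a superconducting network for the Kitaev honeycomb model has been derived perturbatively [9]. A gap has been proved for a blockade model of two-level systems [10]. We know of no proof of a gapped topological phase for an extended array of junctions and capacitors.

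Here we give such a proof, for an array in which Eq. (1) is replaced by

$$\Delta\simeq\frac{(2e/N)^2}{C}.\tag{2}$$

The gap keeps this value even when the star coupling exceeds it by an arbitrarily large factor.

Several ingredients come from earlier work. Our low-energy theory is the charge-$N$ Higgs model [11]. For $N=2$, Motrunich and Senthil [12] derived its potential perturbatively from a postulated cluster charging energy. Our weights for general $N$ are those of the soluble model of Levin *et al.* [13], which has multi-boson terms. We build coupling matrices from group orbits as in Ref. [6], and our expansion follows Yarotsky [14]. What is new is the circuit, the value of its gap, and the control of all corrections.

Section II defines the array, and Sec. III derives its potential at large capacitance. Section IV states and proves the main result. Section V discusses parameters and limitations.

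## II. Wire array with an enlarged combinatorial gauge symmetry

We set $\hbar=2e=1$ and work on an $L\times L$ torus, $L$ even, with sites $s$, links $l$ and plaquettes $p$. Color the plaquettes $+$ and $-$ as a checkerboard, and let $l\pm$ be the two plaquettes bordering $l$. The weight $c_p$ is $c_+=1/N$ or $c_-=1-1/N$, according to the color of $p$.

Orient the links counterclockwise around the $+$ plaquettes. Let $\eta_{sl}$ be $+1$ if $l$ leaves $s$, $-1$ if it enters $s$, and $0$ otherwise. Number the links of each star cyclically, with 1 and 3 leaving.

Each link carries a gauge wire and each plaquette an island. We call both *terminals*, with phases $\theta_j$ and integer charges $Q_j$. A *waffle* $w$ is a set of matter wires, with phases $\phi_n$ and charges $q_n$, each joined by junctions to the same $d_w$ terminals. The Hamiltonian is $H=H_K+H_J$, with

$$H_J=-\sum_wJ_w\sum_{n\in w}{\rm Re}\,\big(e^{-i\phi_n}z_n\big),\qquad z_n=\sum_{j\in w}W_{nj}e^{i\theta_j}.\tag{3}$$

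Let $M>N^2$ be a multiple of $N$, and put $\omega=e^{2\pi i/M}$. Each link has an $M\times3$ waffle with $J_w=J$, and each site has an $M^2\times4$ waffle with $J_w=J'$. They are defined, for $n,n'\in\mathbb Z_M$, by

$$\begin{aligned}
\text{link:}\quad z_n&=(-1)^{N+1}\omega^{Nn}e^{i\theta_{l+}}+\omega^ne^{i\theta_l}+e^{i\theta_{l-}},\\
\text{site:}\quad z_{n,n'}&=e^{i\theta_1}+\omega^ne^{i\theta_2}-\omega^{n+n'}e^{i\theta_3}+\omega^{n'}e^{i\theta_4}.
\end{aligned}\tag{4}$$

Setting $M=2$ in the second line would give the Hadamard waffle of Ref. [3].

Each island has capacitance $C$ to ground. Each gauge wire has capacitances $\kappa c_\pm C$ to its two islands, and each junction has capacitance $C_J$. The electrostatic energy is

$$\frac C2\sum_p\dot\theta_p^2+\frac{\kappa C}2\sum_{l,\pm}c_\pm(\dot\theta_l-\dot\theta_{l\pm})^2+\frac{C_J}2\sum_w\sum_{n,j\in w}(\dot\phi_n-\dot\theta_j)^2.\tag{5}$$

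Measuring each $\phi_n$ from the mean phase of its terminals, we obtain

$$H_K=\sum_wh_w+\tfrac12\tilde Q^T\mathbf C^{-1}\tilde Q,\qquad h_w=U_w\sum_{n\in w}q_n^2,\qquad \tilde Q_j=Q_j+\sum_{w\ni j}\frac{q_w}{d_w}.\tag{6}$$

Here $U_w=1/(2d_wC_J)$, $q_w=\sum_{n\in w}q_n$, and $\mathbf C=\mathbf C_0+\mathbf C_1$. The matrix $\mathbf C_0$ comes from the first two terms of Eq. (5). The junction contribution $\mathbf C_1\ge0$ has finite range and norm $O(M^2C_J)$.

The identity

$$\sum_\pm c_\pm(\dot\theta_l-\dot\theta_{l\pm})^2=\Big(\dot\theta_l-\sum_\pm c_\pm\dot\theta_{l\pm}\Big)^2+c_+c_-(\dot\theta_{l+}-\dot\theta_{l-})^2$$

gives

$$\tfrac12Q^T\mathbf C_0^{-1}Q=\frac{E_C}\kappa\sum_lQ_l^2+E_C\,\rho^T(1+\kappa c_+c_-\mathcal L)^{-1}\rho,\qquad \rho_p=Q_p+c_p\sum_{l\in p}Q_l.\tag{7}$$

Here $E_C=1/(2C)$, and $0\le\mathcal L\le8$ is the Laplacian of the dual lattice. The cluster charges $\rho_p$ are multiples of $1/N$.

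We now turn to the symmetry. Consider the shift

$$\theta_p\to\theta_p+\lambda,\qquad\theta_l\to\theta_l+c_p\lambda\quad(l\in p).\tag{8}$$

For $\lambda=2\pi N/M$ it permutes the $z_n$ of each waffle, up to a common phase. A permutation and a uniform shift of the matter phases undo this change and leave $H_K$ invariant. We therefore have an exact local $\mathbb Z_M$ symmetry. Applying it $M/N$ times gives the plaquette flip, which shifts four gauge phases by $\pm2\pi/N$.

More generally, let $a_l\in\mathbb Z_N$ be a flow, meaning $\sum_l\eta_{sl}a_l=0$ for all $s$. The shift $\theta_l\to\theta_l+2\pi a_l/N$ sends

$$z_n\to z_{n+a_lM/N},\qquad z_{n,n'}\to e^{2\pi ia_1/N}z_{n+(a_2-a_1)M/N,\;n'+(a_4-a_1)M/N}.$$

The compensating matter transformations commute with one another and are additive in $a$. Hence $H$ commutes with

$$G(a)=\exp\Big[\frac{2\pi i}N\sum_la_l(Q_l+\hat k_l)\Big],\tag{9}$$

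where the commuting $\mathbb Z_N$-valued operators $\hat k_l$ act on the three waffles attached to $l$. They commute with $h_w$ and $q_w$, and $\hat k_l=0$ when all $q_n$ in those waffles vanish.

We write $G_p$ for the operator with $a_l=1$ around $p$ and $a_l=0$ elsewhere. The product of the $G_p$ over the $+$ plaquettes equals the product over the $-$ plaquettes. No state can therefore have $G_p\neq1$ on exactly one plaquette.

## III. Classical limit of the gauge phases

As $C\to\infty$ the terminal phases freeze. Each matter wire then has the Hamiltonian

$$U_w\big[q^2-r_w(ze^{-i\phi}+\bar ze^{i\phi})\big],\tag{10}$$

where $r_w$ equals $r=3JC_J$ on links and $r'=4J'C_J$ on sites. We take $r'\le r\ll1$. Appendix A shows that the ground energy of Eq. (10) is

$$U_w\sum_{k\ge1}e_k(-r_w^2|z|^2)^k,\qquad 0<e_k\le10^k,\qquad e_1=2,\quad e_2=\tfrac72.\tag{11}$$

We sum this over a waffle. Since $|z|\le4$, the orders $k\ge M/N$ contribute a potential $V_w^{\rm res}$ bounded by

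$$K_{\rm res}=M^2C_J^{-1}(13r)^{2M/N}.\tag{12}$$

For the lower orders, expand $z^k\bar z^k$ in monomials $\exp(i\sum_jb_j\theta_j)$, where $\sum_jb_j=0$.

On a link, the sum over $n$ keeps only $Nb_{l+}+b_l\equiv0\pmod M$. This integer has modulus at most $Nk<M$, so it vanishes. At a site, the same argument gives $b_2+b_3=b_3+b_4=0$. The surviving monomials are thus powers of $e^{ix_l}$ and $e^{i\Theta_s}$, where

$$x_l=N\theta_l-\theta_{l+}-(N-1)\theta_{l-},\qquad\Theta_s=\theta_1-\theta_2+\theta_3-\theta_4.\tag{13}$$

The monomial $e^{ix_l}$ first appears at $k=N$, with coefficient $(-1)^{N+1}N$. The monomial $e^{i\Theta_s}$ first appears at $k=2$, with coefficient $-4$. Up to a constant, the potential is

$$V=K_1\sum_lu_1(x_l)+K_2\sum_su_2(\Theta_s)+\sum_wV_w^{\rm res},\tag{14}$$

$$K_1=\frac{NMe_N\,r^{2N}}{3C_J},\qquad K_2=\frac{7M^2r'^4}{2C_J}.\tag{15}$$

The functions $u_1,u_2$ are even trigonometric polynomials that vanish at zero. Put $v(x)=1-\cos x$. By Eq. (11), the Fourier coefficients $\hat u_b$ of $u_1-v$ and of $u_2-v$ obey $\sum_bb^2|\hat u_b|=O(r^2)$, uniformly in $M$. In particular $u_{1,2}=[1+O(r^2)]\,v$.

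The shift (8) leaves every $x_l$ and $\Theta_s$ unchanged for all real $\lambda$. Apart from $V^{\rm res}$, the whole potential is therefore invariant along the flip path, including its transverse curvature. This is why the zero-point barrier behind Eq. (1) disappears.

## IV. Quantum model: the toric code and its gap

**Theorem.** Fix $N\ge2$ and $0<\delta<1/4$. There are positive constants $\kappa,\varepsilon,c,L_0$, depending only on $N$ and $\delta$, with the following property. Suppose that $L\ge L_0$ and

$$M^2r\le\varepsilon,\qquad K_{\rm res}\le\varepsilon E_C,\qquad E_C\le\varepsilon K_2,\qquad K_2\le\varepsilon\sqrt{K_1E_C}.\tag{16}$$

**(a)** $H$ has $N^2$ eigenstates $\psi_A$ with all $G_p=1$ and energies within $E_Ce^{-cL}$ of the ground energy $E_0$. The rest of the spectrum begins at $E_0+\Delta$, where

$$(1-2\delta)\frac{2E_C}{N^2}\le\Delta\le(1+2\delta)\frac{2E_C}{N^2}.\tag{17}$$

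**(b)** Every bounded operator $O$ supported in a square of side at most $c\sqrt L$ obeys

$$\big|\langle\psi_A|O|\psi_{A'}\rangle-\delta_{AA'}\langle\psi_0|O|\psi_0\rangle\big|\le\|O\|e^{-cL}.$$

**(c)** On the subspace where all $G_p=1$, a uniformly gapped path of quasi-local Hamiltonians joins $H$ to a commuting Hamiltonian. Up to a finite-depth local unitary, the ground space of the latter is that of the $\mathbb Z_N$ toric code times a product state.

In the proof, $\lesssim$ and $O(\cdot)$ hide constants that depend only on $N,\delta,\kappa$. We choose $\kappa$ first and $\varepsilon$ afterwards. Put

$$g=(K_1/E_C)^{1/4},\qquad\zeta=(C_J/C)^{1/2}.$$

For small $\varepsilon$, Eq. (16) implies $r'\le r$ and

$$g^{-1}\le\varepsilon,\qquad K_2\le\varepsilon g^2E_C,\qquad Mg\zeta\lesssim\varepsilon.\tag{18}$$

The last bound follows from $M^2g^4\zeta^2=2M^2K_1C_J\lesssim M^3r^4$.

We shall reduce the problem to the following lemma, proved in Appendix C.

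**Lemma.** Let $H_0=\sum_yh_y$ act on a tensor product of $\mathcal V$ factors placed on the torus. Suppose each $h_y\ge0$ has a unique zero mode $\Omega_y$ and a gap of at least $\gamma$. Let $\mathcal W_\alpha$ be symmetric forms acting on sets of factors $\Lambda_\alpha$, with

$$\pm\mathcal W_\alpha\le\epsilon_\alpha\Big(\gamma+\sum_{y\in\Lambda_\alpha}h_y\Big).$$

For some $\mu>0$ put

$$\beta=\max_y\sum_{\alpha:\,y\in\Lambda_\alpha}\epsilon_\alpha^{1/2}\,e^{2|\Lambda_\alpha|+\mu\,{\rm diam}\,\Lambda_\alpha}.$$

There is a $\beta_0(\delta)>0$ such that the following hold for $\beta\le\beta_0$.

1. $H_0+\sum_\alpha\mathcal W_\alpha$ has a unique ground state and a gap of at least $(1-\delta)\gamma$. The ground state is not orthogonal to $\Omega=\bigotimes_y\Omega_y$.
2. In this state $\langle h_y\rangle\le4\beta^2\gamma$ for every $y$.
3. Let a second family $\mathcal W'_\alpha$ obey the same bounds. Suppose that within any square of side $L/2$ the two families are related by single-factor unitaries preserving $h_y$ and $\Omega_y$. Then the ground energies differ by at most $2\gamma\mathcal Ve^{-\mu L/4}$.

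### A. Matter wires

Let $\chi_z$ be the positive normalized ground state of Eq. (10), and let $|0\rangle$ be the state with $q=0$. The real unitary

$$\mathcal R(z)=1-\frac{(|0\rangle+|\chi_z\rangle)(\langle0|+\langle\chi_z|)}{1+\langle0|\chi_z\rangle}+2|\chi_z\rangle\langle0|$$

maps $|0\rangle$ to $\chi_z$. By analytic perturbation theory [15], $\chi_z-|0\rangle$ and its first two $\theta$-derivatives are $O(r)$ in the graph norm of $q^2$.

We conjugate $H$ by $\prod_n\mathcal R(z_n)$. The factors commute with each other. The product commutes with $G(a)$, because changing the phase of $z$ merely translates $\phi$.

The bracket in Eq. (10) becomes its ground energy, plus $q^2$, plus a bounded Hermitian remainder of norm $O(r)$. The remainder annihilates $|0\rangle$, so it is bounded as a form by $O(r)q^2$. Up to a constant we obtain exactly

$$H=\sum_w(h_w+Y_w)+V+\tfrac12(Q+\mathcal B)^T\mathbf C^{-1}(Q+\mathcal B),\qquad\pm Y_w\lesssim rh_w,\tag{19}$$

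where

$$\mathcal B_j=\sum_{w\ni j}\Big(\frac{q_w}{d_w}+B_{jw}\Big),\qquad B_{jw}=\sum_{n\in w}\mathcal R(z_n)^\dagger\Big[Q_j+\frac{q_n}{d_w},\mathcal R(z_n)\Big].$$

Let $\Pi_w$ project on the state of $w$ with all $q_n=0$, and put $\Pi_w^\perp=1-\Pi_w$. Then

$$\|B_{jw}\|+\|[Q_{j'},B_{jw}]\|\lesssim M^2r,\qquad\Pi_wB_{jw}\Pi_w=0.\tag{20}$$

The last identity holds because a real normalized wave function is orthogonal to its derivatives.

### B. Clock variables

Write

$$Q_l=Nm_l+k_l,\qquad\rho_p=\nu_p+f_p,$$

with $m_l,\nu_p\in\mathbb Z$, $k_l\in\{0,\dots,N-1\}$ and $0\le f_p<1$. The map $(Q_p,Q_l)\mapsto(\nu_p,m_l,k_l)$ is a local relabeling of the charge basis. The number $f_p$ is the fractional part of $c_p\sum_{l\in p}k_l$.

The operator $e^{ix_l}$ raises $m_l$ by one and changes no other label. The operator $e^{i\Theta_s}$ adds $\eta_{sl}$ to each $Q_l$ and preserves every $\rho_p$. Let $X_s=e^{i\Phi_s}$ add $\eta_{sl}$ to each $k_l$ modulo $N$, at fixed $m$ and $\nu$. Then

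$$e^{i\Theta_s}=X_s\exp\Big(i\sum_{l\in s}b_lx_l\Big),$$

where $b_l\in\{0,\pm1\}$ now denotes the carry in that addition.

We conjugate once more, by $\exp(-i\sum_lk_l\sin x_l/N)$. This leaves $x_l,k_l,\nu_p,h_w$ and $G(a)$ unchanged. From now on $Q_j$ and the other operators denote their conjugates. We find

$$Q_l=Nm_l+k_lv(x_l),\qquad e^{i\Theta_s}=X_se^{i\xi_s}\prod_{l\in s}e^{ib_l(x_l-\sin x_l)},\tag{21}$$

with $\xi_s=N^{-1}\sum_l\eta_{sl}\sin x_l$.

Next we use $\tilde k_l=k_l+\hat k_l$ modulo $N$ as the link label. This local unitary preserves $X_s$, $h_w$ and $q_w$.

If all $G_p=1$, then $\tilde k$ has no circulation around any plaquette. The noncontractible flows split this subspace into $N^2$ sectors. In each of them

$$\tilde k_l=A_l+\sum_s\eta_{sl}\sigma_s,\qquad\sigma_s\in\mathbb Z_N,\tag{22}$$

for a fixed representative $A$. This is Wegner's duality [16]. It identifies the sector with the wave functions that are invariant under a global shift of $\sigma$, and $X_s$ raises $\sigma_s$ by one. In these sectors $f_p=0$ unless a waffle on the boundary of $p$ is excited.

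To obtain a tensor product, we drop the invariance under the global shift. An operator that is supported in a square and commutes with all $G(a)$ changes $\tilde k$ only by gradients vanishing outside the square. We let it make the corresponding change of $\sigma$ inside the square and none outside. This extension respects products and adjoints. It also preserves norms, because $e^{2\pi i\sigma_s/N}$ at an outside site commutes with it and permutes the eigenspaces of the global shift.

The tensor factors are now plaquettes, links, sites and waffles. We define $H_0$ by the $h_w$ of Eq. (6) and

$$h_p=E_C\nu_p^2,\qquad h_l=\frac{N^2E_C}\kappa m_l^2+K_1u_1(x_l)-E_{\rm zp},\qquad h_s=K_2u_2(\Phi_s),\tag{23}$$

where $E_{\rm zp}$ sets the lowest level of $h_l$ to zero. The gap of $h_p$ is $E_C$. The gaps of $h_l$, $h_s$ and $h_w$ are of order $g^2E_C$ (Appendix B), $K_2$ and $\zeta^{-2}E_C$, so they exceed $E_C$.

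### C. Bounds on the remaining terms

For a set $\Lambda$ of factors put

$$\|\psi\|_\Lambda^2=\Big\langle\psi\Big|1+\sum_{y\in\Lambda}h_y/E_C\Big|\psi\Big\rangle.$$

We write $O\prec t$ if $\|O\psi\|\lesssim t\|\psi\|_\Lambda$, with $\Lambda$ a neighborhood of $O$ of fixed size. Appendix B gives

$$m_l\prec g,\qquad v(x_l)^{1/2}\prec g^{-1},\qquad v(x_l)\prec g^{-2}.\tag{24}$$

The definitions, together with $|u_2'|^2\lesssim u_2$, then give

$$Q_j\prec g,\qquad\Pi_w^\perp\prec\zeta,\qquad f_p\prec\zeta,\qquad q_w\prec M\zeta,\qquad u_2'(\Phi_s)\prec(E_C/K_2)^{1/2}.\tag{25}$$

Say that a form has *size* $t$ if it is bounded by $tE_C\|\psi\|_\Lambda^2$. Up to a constant, $H-H_0$ consists of the following terms.

**(i) Matter and residual terms.** The terms $Y_w$ and $V_w^{\rm res}$ have size $O(\varepsilon)$.

**(ii) Diagonal charging terms.** By Eqs. (21) and (24), $(E_C/\kappa)(Q_l^2-N^2m_l^2)$ has size $O(g^{-1})$. The term $E_C(\rho_p^2-\nu_p^2)$ has size $O(\zeta)$.

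**(iii) Star terms.** At fixed $x$, Eq. (21) shows that $e^{i\Theta_s}$ differs from $X_se^{i\xi_s}$ by $O(\sum_{l\in s}v(x_l))$ in norm. Their $b$-th powers differ by at most $|b|$ times as much. Summing the Fourier series of $u_2$ and using Taylor's formula gives

$$K_2u_2(\Theta_s)-h_s=K_2\,\xi_su_2'(\Phi_s)+O\Big(K_2\sum_{l\in s}v(x_l)\Big).$$

Since $\xi_s\prec g^{-1}$, the size is $\lesssim g^{-1}(K_2/E_C)^{1/2}+g^{-2}K_2/E_C\lesssim\varepsilon^{1/2}$.

**(iv) Coulomb terms.** In $E_C\rho^T[(1+\kappa c_+c_-\mathcal L)^{-1}-1]\rho$, the Neumann series bounds the matrix element at distance $d$ by $2(2\kappa)^{\max(1,d)}$, for $\kappa\le1/4$. Also $\|\rho_p\psi\|\le2\|\psi\|_\Lambda$. Each term thus has size at most $8(2\kappa)^{\max(1,d)}$.

**(v) Junction capacitances.** The matrices $\mathbf C/C$ and $\mathbf C_0/C$ have finite range, and their spectra lie in a fixed compact subset of $(0,\infty)$. The Neumann series and the resolvent identity give, for some $\mu=\mu(N,\kappa)\in(0,1]$,

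$$|(\mathbf C^{-1})_{jj'}|\lesssim E_Ce^{-4\mu d},\qquad|(\mathbf C^{-1}-\mathbf C_0^{-1})_{jj'}|\lesssim M^2\zeta^2E_Ce^{-4\mu d}.$$

The terms of $\frac12Q^T(\mathbf C^{-1}-\mathbf C_0^{-1})Q$ have size $\lesssim(Mg\zeta)^2e^{-4\mu d}$.

**(vi) Terms containing $\mathcal B$.** Since $\mathcal B_j\prec\varepsilon$, the $\mathcal B\mathcal B$ terms have size $\lesssim\varepsilon^2e^{-4\mu d}$. The $Qq_w$ terms have size $\lesssim Mg\zeta e^{-4\mu d}$. For $B=B_{j'w}$, Eq. (20) and $[Q_j,\Pi_w]=0$ give

$$\langle Q_j\psi|B\psi\rangle=\langle Q_j\psi|B\Pi_w^\perp\psi\rangle+\langle\Pi_w^\perp\psi|(BQ_j+[Q_j,B])\Pi_w\psi\rangle.$$

The $QB$ terms therefore have size $\lesssim M^2r\,g\zeta\,e^{-4\mu d}$.

Every term acts on a bounded number of factors. By Eq. (18), the Lemma applies with $\gamma=E_C$ and

$$\beta\le c_1\kappa^{1/2}+O(\varepsilon^{1/4}),\tag{26}$$

where $c_1$ does not depend on $\kappa$ once $\kappa$ is small. Thus $\beta$ can be made as small as we wish.

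### D. Ground states

For each $A$, the Lemma gives a unique ground state $\psi_A$ with energy $E_A$ and a gap of at least $(1-\delta)E_C$. It overlaps the shift-invariant vector $\Omega$, so it is itself shift invariant and is a state of the circuit.

Within a square of side $L/2$, the configuration $A$ is a gradient. A product of powers of the $X_s$ removes it and preserves every $h_y$ and $\Omega_y$. Hence

$$|E_A-E_{A'}|\lesssim E_CL^2e^{-\mu L/4}.\tag{27}$$

In the original variables, $H$ is an elliptic Schrödinger operator on a connected torus of phases. Its ground state is unique and positive. The $G(a)$ act by moving points of that torus, so they fix this state. It is therefore $\psi_0$, the state with $A=0$.

To prove (b), take $O$ Hermitian with $\|O\|\le1$. For $A\ne A'$, some noncontractible flow distinguishes the two sectors and avoids the support of $O$. The off-diagonal elements thus vanish.

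For the diagonal elements, average $O$ over the $G(a)$. This preserves its expectations and enlarges its support by a bounded distance. The result acts on at most $c_2c^2L$ factors for large $L$, with $c_2$ a numerical constant. Add $tE_CO$ to $H$, with $t=e^{-\mu L/8}$. For small $c$ and large $L$ we still have $\beta\le\beta_0$, so Eq. (27) holds for the perturbed energies. Because each sector is gapped,

$$E_A(t)=E_A+tE_C\langle\psi_A|O|\psi_A\rangle+O(t^2E_C).$$

The expectations therefore differ by $O(L^2e^{-\mu L/8})$, which proves (b).

For (c), apply the Lemma to $H_0+t(H-H_0)$ with $0\le t\le1$. At $t=0$ the plaquette, link and waffle factors are in their zero modes, so $\hat k_l=0$. The clock variables obey

$$X_s=1,\qquad\exp\Big(\frac{2\pi i}N\sum_{l\in p}k_l\Big)=1.$$

These are the stabilizer conditions of the $\mathbb Z_N$ toric code.

### E. Energy of the fractional charges

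It remains to treat a sector in which $G_p\ne1$ on a set $D$ of plaquettes. We saw in Sec. II that $|D|\ge2$. In the original variables, define

$$F_p=\tilde\rho_p^{\,2}+\sum_{w\sim p}\sum_{n\in w}q_n^2,\qquad\tilde\rho_p=\tilde Q_p+c_p\sum_{l\in p}\tilde Q_l,$$

where $w\sim p$ runs over the eight waffles on the links and corners of $p$.

The operator $F_p$ is diagonal in the charge basis and commutes with $G_p$. If $F_p<1/N^2$, all these $q_n$ vanish. Then $\tilde\rho_p=\rho_p$ is a multiple of $1/N$ and must vanish too, so $G_p=1$. Consequently

$$F_p\ge1/N^2\quad\text{wherever }G_p\ne1.\tag{28}$$

Now consider the auxiliary Hamiltonian

$$H^D=H-(1-\delta)E_C\sum_{p\in D}F_p.$$

By Eqs. (6) and (7),

$$H_K\ge\sum_wh_w+[1-O(\varepsilon)]\,E_C\Big[\frac1\kappa\sum_l\tilde Q_l^2+\frac1{1+2\kappa}\sum_p\tilde\rho_p^{\,2}\Big].$$

For small $\kappa$ and $\varepsilon$, the kinetic form of $H^D$ is thus still positive definite. Also $H^D$ commutes with all $G(a)$. Its ground state on the *full* Hilbert space is therefore positive, and lies in the sector with all $G_p=1$ and $A=0$. Call its energy $E^D$.

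In that sector we use the variables of Sec. IV B, in which $E_C(F_p-\nu_p^2)$ has size $O(\varepsilon)$. The Lemma applies to $H^D$ with $h_p=\delta E_C\nu_p^2$ for $p\in D$ and $\gamma=\delta E_C$. The bound (26) grows by a factor $\delta^{-1/2}$, uniformly in $D$. Part 2 of the Lemma gives

$$\langle F_p\rangle\le4\beta^2+O(\varepsilon)\le\delta/N^2\qquad(p\in D).$$

Using this ground state as a trial state for $H$, we find $E_0\le E^D+\delta E_C|D|/N^2$. Combining this with Eq. (28), we obtain on the sector with violated set $D$

$$H\ge E^D+(1-\delta)\frac{E_C|D|}{N^2}\ge E_0+(1-2\delta)\frac{E_C|D|}{N^2}.\tag{29}$$

Together with Sec. IV D, this proves the lower bound in Eq. (17).

For the upper bound, take the state $e^{i\vartheta}\psi_0$ in the original variables, with

$$\vartheta=\theta_l-\theta_{l-}-N^{-1}\sin x_l.$$

It has $G_p\ne1$ on the two plaquettes $l\pm$, so it is orthogonal to every $\psi_A$. Since $\psi_0$ is real, its energy exceeds $E_0$ by $\frac12\langle\nabla\vartheta^T\mathbf C^{-1}\nabla\vartheta\rangle$.

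We use $\mathbf C^{-1}\le\mathbf C_0^{-1}$ and put $Q=\nabla\vartheta$ in Eq. (7). This gives $Q_l=v(x_l)$ and $\rho_{l\pm}=\pm1/N$, and the other $Q_{l'}$ and $\rho_p$ vanish. By Eq. (24) and part 2 of the Lemma,

$$\Delta\le\frac{2E_C}{N^2}+\frac{E_C}\kappa\langle v(x_l)^2\rangle\le\frac{2E_C}{N^2}+O(g^{-4}E_C).$$

This completes the proof of the theorem. ∎

## V. Superconducting circuit realization

### A. Range of parameters

At fixed junction parameters with $M^2r\le\varepsilon$, the conditions (16) allow

$$\max\Big(\frac{K_{\rm res}}\varepsilon,\frac{K_2^2}{\varepsilon^2K_1}\Big)\le E_C\le\varepsilon K_2.\tag{30}$$

Fix $M$, choose $J'$ so that $K_2=rK_1$, and let $r$ be small. Since $M/N\ge N+1$, the two ends of Eq. (30) scale as $r^{2N+2}/C_J$ and $r^{2N+1}/C_J$.

The window is thus nonempty and arbitrarily wide as $r\to0$, for one fixed wiring diagram. Both $JC$ and $K_2C$ become arbitrarily large in it. Across the whole window, $\Delta C$ stays within a fraction $2\delta$ of $(2e/N)^2$.

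A slower decay with $C$ is impossible. In any charge-conserving circuit of junctions and capacitors without offset charges, $\psi_0$ is positive. The state $e^{i\theta_j}\psi_0$ then has one extra Cooper pair and excess energy equal to the charging energy of node $j$, whatever the junctions are. For an island with ground capacitance $C$, this is at most $E_C$. For $N=2$ our gap is $e^2/C$, half of this ceiling.

### B. Circuit elements and limitations

All capacitances in Eq. (5) are positive and connect nearby nodes. The phase offsets in Eq. (4), and the ratio $J'/J$, can be set with the flux-biased asymmetric SQUIDs proposed in Ref. [3].

The improvement has a cost in hardware. The smallest case, $N=2$ and $M=6$, has 180 couplers per site, compared with 16 in Ref. [3]. It also needs matter wires in the charging regime and $C\gg C_J$. The theorem does not decide the phase of the original array.

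We have not optimized $\kappa$ and $\varepsilon$, so the comparison with Eq. (1) concerns scaling and gives no number for a particular device. The proof also assumes exact symmetry and no offset charges. Weak disorder that breaks the symmetry is not treated here.

## Summary

Enlarging the combinatorial gauge symmetry from $\mathbb Z_N$ to $\mathbb Z_M$ suppresses both the classical and the zero-point barrier to a plaquette flip below the charging energy. For the resulting circuit we proved $\mathbb Z_N$ topological order, an exponentially small ground state splitting, and a gap that is uniform in system size. The gap is the charging energy of two charges $2e/N$ and carries no tunneling exponential.

## Appendix A: Energy of one matter wire

Let $\mathcal E$ be the ground energy of $q^2-2t\cos\phi$, and put $y=-t^2$. The Fourier coefficients of the even ground state obey $(k^2-\mathcal E)\chi_k=t(\chi_{k-1}+\chi_{k+1})$. Writing $\chi_k/\chi_{k-1}=tR_k$ gives $\mathcal E=2yR_1$ and

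$$R_k=\frac1{k^2-\mathcal E+yR_{k+1}},\qquad y=\frac{\mathcal E(1-\mathcal E)}{2-\mathcal ER_2}.$$

Regard $y$ and the $R_k$, $k\ge2$, as power series in $\mathcal E$. Since $y=O(\mathcal E)$, iteration from $R_k=0$ converges coefficient by coefficient.

Let $\|\cdot\|$ be the sum of the moduli of the coefficients. If all $\|R_k\|\le1/2$, then $\|y\|\le4/3$, and the next iterate obeys $\|R_k\|\le(4-1-\frac23)^{-1}<1/2$. Hence $\|R_2\|\le1/2$.

It follows that $\mathcal E=y\Psi(\mathcal E)$, where every coefficient of $\Psi=(2-\mathcal ER_2)/(1-\mathcal E)$ lies in $[\frac32,\frac52]$. Lagrange inversion gives $\mathcal E=\sum_ke_ky^k$ with

$$0<e_k=\frac1k[\mathcal E^{k-1}]\Psi^k\le\Big(\frac52\Big)^k\frac1k\binom{2k-2}{k-1}\le10^k.$$

Finally, $\Psi=2+\frac74\mathcal E+\cdots$ gives $e_1=2$ and $e_2=\frac72$.

## Appendix B: The link oscillator

Put $E_1=N^2E_C/\kappa$. For large $K_1/E_1$, the levels $n=0,1$ of $E_1m^2+K_1v(x)$ are $(n+\frac12)\sqrt{2E_1K_1}\,[1+o(1)]$ [17]. Since $u_1=[1+O(r^2)]v$, the min-max principle shows that $E_{\rm zp}$ and the gap of $h_l$ are both of order $g^2E_C$.

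Both $E_1m^2$ and $K_1u_1$ are bounded by $h_l+E_{\rm zp}$, and $K_1=g^4E_C$. This gives the first two bounds in Eq. (24).

For the third, use

$$m^2u_1+u_1m^2=2mu_1m-u_1''\ge-\|u_1''\|_\infty.$$

Applied to $\|(E_1m^2+K_1u_1)\Omega_l\|^2=E_{\rm zp}^2$, this yields

$$\|K_1u_1\Omega_l\|^2\le E_{\rm zp}^2+E_1K_1\|u_1''\|_\infty.$$

Thus $\|v\Omega_l\|\lesssim g^{-2}$. For $\psi\perp\Omega_l$, the gap gives

$$\|v\psi\|^2\le2\langle\psi|v|\psi\rangle\lesssim\langle\psi|h_l|\psi\rangle/K_1.$$

Adding the two components proves $v\prec g^{-2}$.

## Appendix C: Proof of the Lemma

We adapt the expansion of Ref. [14], which assumes translation invariance. Set $\gamma=1$ and $H=H_0+\sum_\alpha\mathcal W_\alpha$. Choose $\tau\ge1$, and then $\beta_0\le1/2$, so that

$$e^{2-\delta\tau}+4e^\tau\beta_0\le\tfrac13,\qquad e^{\tau\beta_0}\le2.\tag{C1}$$

**One time step.** For a set $I$ of indices $\alpha$, let $\Lambda_I=\bigcup_{\alpha\in I}\Lambda_\alpha$ and

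$$S_I(z)=\exp\Big[-\tau\Big(\sum_{y\in\Lambda_I}h_y+\sum_{\alpha\in I}z_\alpha\mathcal W_\alpha\Big)\Big].$$

For complex $|z_\alpha|\le\epsilon_\alpha^{-1/2}$, the perturbation is bounded as a form by $\beta|I|+\beta\sum_{y\in\Lambda_I}h_y$. The form in the exponent is therefore sectorial, $S_I$ is holomorphic [15], and $\|S_I\|\le e^{\tau\beta|I|}$. Cauchy's estimate gives

$$T_I:=\int_{[0,1]^I}\Big(\prod_{\alpha\in I}\partial_{z_\alpha}\Big)S_I\,dz,\qquad\|T_I\|\le\prod_{\alpha\in I}4\epsilon_\alpha^{1/2}.$$

Let $\Pi_y=|\Omega_y\rangle\langle\Omega_y|$. Inclusion and exclusion give

$$e^{-\tau H}=\sum_IT_I\otimes\bigotimes_{y\notin\Lambda_I}\big(\Pi_y+e^{-\tau h_y}\Pi_y^\perp\big).\tag{C2}$$

**Polymers.** Insert Eq. (C2) into

$$Z_n=\langle\Omega+u'|e^{-n\tau H}|\Omega+u\rangle,\qquad\|u\|,\|u'\|\le\tfrac13e^{-2\mathcal V}.$$

Each term is labeled by a set of objects $o$, each covering $|o|$ points of space-time. We assign to each object a norm bound $\mathsf w(o)$ and a decay exponent $d(o)$:

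| Object | Points covered | $\mathsf w(o)$ | $d(o)$ |
|---|---|---|---|
| Index $\alpha$ at step $t$ | $\Lambda_\alpha\times\{t\}$ | $4\epsilon_\alpha^{1/2}$ | $(1-\delta)\tau+\mu\,{\rm diam}\,\Lambda_\alpha$ |
| $e^{-\tau h_y}\Pi_y^\perp$ at step $t$ | $(y,t)$ | $e^{-\tau}$ | $(1-\delta)\tau$ |
| $u$ or $u'$ | all of slice $0$ or $n+1$ | $\frac13e^{-2\mathcal V}$ | $0$ |

Two objects are adjacent if they cover the same factor at equal or consecutive times. A polymer $\Gamma$ is a connected set of objects, and $|\Gamma|$ and $d(\Gamma)$ are the sums over its objects. We write $\Gamma\nsim\Gamma'$ if two polymers contain adjacent objects.

The operator $T_I$ factorizes over disjoint supports, and every uncovered point carries a rank-one projector. So $Z_n$ is the partition function of nonadjacent polymers, with weights $|w(\Gamma)|\le\prod_{o\in\Gamma}\mathsf w(o)$.

By Eq. (C1), the sum of $\mathsf w(o)e^{d(o)+2|o|}$ over the objects covering any one point is at most $1/3$. Let $\Sigma_k$ be the largest sum of $\prod_o\mathsf w(o)e^{d(o)+|o|}$ over polymers that have at most $k$ objects and cover a given point. Removing an object $o$ that covers the point leaves components attached at no more than $3|o|$ points. Hence

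$$\Sigma_{k+1}\le\max\sum_o\mathsf w(o)\,e^{d(o)+|o|+3|o|\Sigma_k},$$

where the maximum is over points. By induction $\Sigma_k\le1/3$, and therefore

$$\sum_{\Gamma'\nsim\Gamma}|w(\Gamma')|e^{|\Gamma'|+d(\Gamma')}\le|\Gamma|.$$

Under this condition, the Kotecký–Preiss theorem [18] states that $\log Z_n=\sum_{\mathcal C}\varphi(\mathcal C)$. The sum is over connected clusters of polymers, $\varphi(\mathcal C)$ depends only on the weights in $\mathcal C$, and

$$\sum_{\mathcal C\nsim\Gamma}|\varphi(\mathcal C)|\,e^{\sum_{\Gamma'\in\mathcal C}d(\Gamma')}\le|\Gamma|.\tag{C3}$$

**Part 1.** A cluster lasting $k$ steps has total exponent at least $(1-\delta)\tau k$. Clusters containing neither $u$ nor $u'$ have weights that are invariant under time translation. Define $-\tau E$ as their sum over all durations, with the first step fixed.

By Eq. (C3), the sums over clusters containing just one of $u,u'$ converge as $n\to\infty$, with error $O(e^{-(1-\delta)\tau n})$. Clusters containing both contribute $O(e^{-(1-\delta)\tau n})$. Thus, with constants that may depend on $\mathcal V$,

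$$e^{n\tau E}Z_n=b'(u')\,b(u)+O(e^{-(1-\delta)\tau n}),\qquad b,b'\ne0.$$

The vectors $\Omega+u$ span the Hilbert space. By the spectral theorem, the spectrum lies in $\{E\}\cup[E+1-\delta,\infty)$. The projector at $E$ has matrix elements $b'(u')b(u)$, so it has rank one and does not annihilate $\Omega$.

**Part 2.** Let $\bar h$ be the largest $\langle h_y\rangle$ in the ground state. Trace out the factor where it is attained and replace that factor by $\Omega_y$. The energy cannot decrease, so

$$\bar h\le2\sum_{\alpha:\,y\in\Lambda_\alpha}\epsilon_\alpha(1+|\Lambda_\alpha|\bar h)\le2\beta^2(1+\bar h).$$

Hence $\bar h\le4\beta^2$.

**Part 3.** A cluster whose diameters sum to less than $L/4$ lies in a square of side $L/2$, so it has the same weight for both families. By Eq. (C3), the remaining clusters contribute at most $\mathcal Ve^{-\mu L/4}$ to each energy. ∎
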